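\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\rmk}{\noindent{\bf Remark.\quad}}
\newcommand{\df}[1]{{\bf\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\vv}[1]{{\boldsymbol{#1}}}
\newcommand{\one}{\vv 1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{Stability is undecidable for reversible mass-action systems\\ of deficiency one}
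\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected, weakly reversible reaction network of deficiency zero or one has, under mass-action kinetics, exactly one positive steady state in each stoichiometric compatibility class. In deficiency zero this steady state is always globally stable. In deficiency one it may be unstable, and we prove that no algorithm can determine when this happens. We construct a single reversible, connected mass-action system of deficiency one, with integer stoichiometry and integer rate constants, together with a computable sequence of its steady states. The $\ell$th steady state is unstable if the $\ell$th Turing machine halts, and is globally stable in its class otherwise. It follows that complex-balanced realizations, semialgebraic Lyapunov functions, and every other checkable kind of certificate fail to account for all globally stable systems of deficiency one.
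\end{abstract}

\section{Introduction}
\label{sec:Intro}

The concentrations in a chemical reactor, and the populations in many ecological models, evolve according to polynomial differential equations that are assembled from a reaction network by the law of mass action. One of the main aims of reaction network theory is to tell, from the network and its parameters, whether such a system settles down to a steady state.

The best understood systems are the \emph{complex-balanced} ones. They have one positive steady state in each stoichiometric compatibility class, and it is asymptotically stable~\cite{HJ72}. It attracts its whole class when the network is connected~\cite{Anderson11}; for the general case see~\cite{Craciun15} and the recent preprints~\cite{OpenAI,LH26}. By the Deficiency Zero Theorem, a weakly reversible network of deficiency zero is complex-balanced for all rate constants~\cite{Fein72,Horn72}.

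Many more systems share these properties because they have the same differential equations as a complex-balanced system on another network. Craciun, Jin and Yu~\cite{CJY} proved that this other network can always be built on the source vertices of the given one, so that its existence can be decided by a finite computation. The parameters that pass this test form a semialgebraic set, the \emph{disguised toric locus}~\cite{BCS22,BCHJR}. The test is sufficient for stability but not necessary. It is natural to look for a finer one that recognizes all stable systems, at least on networks with good structure.

The first case to consider is deficiency one. Feinberg's Deficiency One Theorem extends the existence and uniqueness of steady states to connected, weakly reversible networks of deficiency one~\cite{Fein87,Fein95}, and these systems are also permanent~\cite{GMS14,BH20}. The one conclusion of the Deficiency Zero Theorem that is lost is stability: the steady state can be unstable, and there can be limit cycles~\cite{Fein87,BH22}. In this paper we show that this gap cannot be closed by any effective criterion.

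To state the result we need a little notation, which is reviewed in Section~\ref{sec:crn}. A network $G$ with vertices in $\zz_{\geq0}^n$ and a vector $\vv k$ of positive rate constants define the mass-action system $G_{\vv k}$,
\begin{equation}
\label{eq:MAS}
 \frac{d\vv x}{dt}=\sum_{\vv y\to\vv y'\in G}k_{\vv y\to\vv y'}\,\vv x^{\vv y}(\vv y'-\vv y),\qquad \vv x\in\rr^n_{>0}.
\end{equation}
A steady state is \emph{globally stable} if it is Lyapunov stable within its compatibility class and attracts every trajectory of that class. Our main result is the following.

\begin{thm*}
There exist a reversible, connected network $G$ of deficiency one with vertices in $\zz^n_{\geq0}$, a vector $\vv k$ of positive integers, and an algorithm that computes from each $\ell\geq1$ a positive steady state $\vv x_\ell$ of $G_{\vv k}$ with real algebraic coordinates, such that
\begin{enumerate}[label=(\roman*)]
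\item if the $\ell$th Turing machine does not halt, then $\vv x_\ell$ is globally stable;
\item if it halts, then $\vv x_\ell$ is not Lyapunov stable within its class.
\end{enumerate}
\end{thm*}

Thus Lyapunov stability, local asymptotic stability and global stability are all undecidable under the hypotheses of the Deficiency One Theorem. The bound on the deficiency is sharp, since in deficiency zero the answer is always ``stable.'' The network and the rate constants are fixed once and for all, and only the conserved quantities depend on $\ell$.

For unrestricted polynomial vector fields, the decidability of stability is a question of Arnold~\cite{Arnold}. Reductions to stability problems from Hilbert's tenth problem go back to da~Costa and Doria~\cite{dCD}. Korda~\cite{Korda} recently proved that Lyapunov stability is undecidable for homogeneous polynomial vector fields, and announced the same for global stability of general ones. Shevchenko, Liu and Liu~\cite{SLL} proved that asymptotic stability of homogeneous fields is undecidable. These theorems do not transfer to deficiency one. Such a network has only two more vertices than the dimension of its classes, so there is no room to write a given polynomial vector field on it. Approximating the vector field does not help either, because an arbitrarily small error can change the stability of a degenerate steady state.

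We therefore match finitely many Taylor coefficients exactly, and control everything else by estimates. Realizing finite jets near a degenerate equilibrium is a known way to exhibit complicated local dynamics in parabolic and delay equations~\cite{Polacik,FM95}. Here it has to be done within the sign and integrality constraints of a reaction network, and in a way that governs the entire compatibility class.

Section~\ref{sec:crn} collects definitions and the known results that we use. In Section~\ref{sec:networks} we introduce a family of deficiency one networks and locate their compact invariant sets. In Section~\ref{sec:dioph} we encode a Diophantine equation in a polynomial vector field, in a manner that tolerates all errors of high order. In Section~\ref{sec:jets} we show that our networks can reproduce this vector field to any finite order. Section~\ref{sec:main} contains the proof of the theorem and its consequences for complex-balanced realizations and Lyapunov functions.

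\section{Reaction Networks and Mass-Action Systems}
\label{sec:crn}

\begin{defn}
A \df{reaction network} is a finite directed graph $G=(V,E)$ without self-loops, where $V\subseteq\zz_{\geq0}^n$. It is \df{reversible} if the reverse of each edge is an edge, and \df{weakly reversible} if each edge lies on a directed cycle. Its \df{stoichiometric subspace} $S$ is spanned by the vectors $\vv y'-\vv y$ with $\vv y\to\vv y'\in G$. Its \df{deficiency} is $|V|$, minus the number of connected components, minus $\dim S$.
\end{defn}

The coordinates of $\rr^n$ correspond to species, and we write a vertex as a linear combination of species. A solution of (\ref{eq:MAS}) starting at $\vv x_0$ stays in the \df{compatibility class} $(\vv x_0+S)\cap\rr^n_{>0}$. Stability is always understood relative to this class, and \df{unstable} means not Lyapunov stable.

\begin{thm}
\label{thm:known}
Let $G$ be connected and weakly reversible, and fix positive rate constants.
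\begin{enumerate}[label=(\alph*)]
\item \cite{Fein87,Fein95} If the deficiency is at most one, then each class contains exactly one steady state.
\item \cite{GMS14,BH20} Each class has a compact subset in which every trajectory of the class eventually remains.
\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:GAS}
Let $G$ be connected and weakly reversible, and let $\vv x^*$ be a positive steady state. If $\{\vv x^*\}$ is the only nonempty compact invariant subset of its class, then $\vv x^*$ is globally stable.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:known}(b), every omega-limit set is nonempty, compact and invariant, so every trajectory converges to $\vv x^*$. Suppose that trajectories starting arbitrarily near $\vv x^*$ leave a fixed small closed ball around it. Their first exit points accumulate at a boundary point whose backward orbit stays in the ball. The closure of the full orbit of this point is a second compact invariant set.
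\end{proof}

\rmk If a $C^1$ function attains its maximum or minimum over a compact invariant set at some point, then its time derivative vanishes at that point. We use this repeatedly without comment.

\bigskip

We also need two results from logic. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}, there is a polynomial $P(\ell,\omega_1,\dots,\omega_m)$ with integer coefficients such that
\begin{equation}
\label{eq:MRDP}
 \text{the $\ell$th Turing machine halts}\iff P(\ell,\cdot)\text{ has a zero in }\zz_{>0}^m.
\end{equation}
By Tarski's theorem~\cite{BPR}, first-order statements about the real numbers with algebraic coefficients are decidable. Moreover, from a solvable system of polynomial equations and inequalities over $\qq$ one can compute a solution with real algebraic coordinates. A real algebraic number is given by an integer polynomial and an isolating interval.

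\section{A Family of Deficiency One Networks}
\label{sec:networks}

Our networks have a \emph{core}, which supplies a linear vector field with many undamped oscillations. The core is coupled by fast reactions to a large set of \emph{reservoir} species, which supply the nonlinear terms.

\subsection{The linear data}

Fix $d\geq1$ and let $s=3d$. We write $e_i$ for standard basis vectors and $\one$ for the all-ones vector.

\begin{lem}
\label{lem:linear}
There exist an $s\times s$ integer matrix $A$, a symmetric positive definite matrix $\Gamma$, positive integers $b_1,\dots,b_s$, and real-linear coordinates $c\mapsto(z,w)\in\cc^d\times\rr^d$ on $\rr^s$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The off-diagonal entries of $A$ are nonnegative, its column sums are at most $-1$, and $A\xi<0$ for some vector $\xi>0$.
\item The equation $\dot c=A\Gamma c$ reads $\dot z=\ii z$, $\dot w=-\sqrt3\,w$. Moreover, $|z|^2+|w|^2=\sum_i c_i^2/b_i$.
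\item Let $\Pi$ be the map $c\mapsto z$. There is a complex number $\chi\neq0$ such that $\Pi A\nabla w_l=\chi e_l$ for $l=1,\dots,d$.
\end{enumerate}
\end{lem}
\begin{proof}
It is enough to treat $d=1$ and take direct sums. Let
\[
 \tilde A=\begin{pmatrix}-1&0&0\\2&-1&0\\2&6&-1\end{pmatrix},\qquad
 \tilde\Gamma=\begin{pmatrix}1&0&2\\0&1&4\\2&4&29\end{pmatrix},\qquad
 \Lambda=\diag(17,7,1),
\]
and put $A=\Lambda\tilde A\Lambda$, $\Gamma=\Lambda^{-1}\tilde\Gamma\Lambda^{-1}/\sqrt3$ and $b_i=\Lambda_{ii}^2$. The leading principal minors of $\tilde\Gamma$ are $1,1,9$. The column sums of $A$ are $-17,-7,-1$, and $\xi=\Lambda^{-1}(1,3,21)^T$ satisfies $A\xi=-\Lambda\one$. With $\vv n=(1,-1,1)^T$ we have
\[
 \tilde A\tilde\Gamma=-\vv n\vv n^T+\begin{pmatrix}0&-1&-1\\1&0&-1\\1&1&0\end{pmatrix}.
\]
The skew-symmetric matrix annihilates $\vv n$ and has eigenvalues $\pm\ii\sqrt3$ on $\vv n^\perp$. Let $z$ and $w$ be orthonormal coordinates of $\Lambda^{-1}c$ along $\vv n^\perp$ and $\vv n$, with the appropriate orientation. Then (b) holds. Part (c) holds because $\tilde A\vv n=(-1,3,-5)^T$ is not parallel to $\vv n$.
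\end{proof}

Fix a rational $\kappa>0$ so small that $B=A+\kappa\one\one^T$ has negative column sums and $B\xi<0$. The off-diagonal entries of $B$ are positive. For $\eta\in\rr^s$, with $e^\eta$ taken coordinatewise, define
\begin{equation}
\label{eq:Psi}
 \Psi(\eta)=B(e^\eta-\one)+\kappa\big(e^{-\sum_j\eta_j}-1\big)\one .
\end{equation}
Then $\Psi(0)=0$ and $D\Psi(0)=A$. The inequality of arithmetic and geometric means gives $\sum_je^{\eta_j}+e^{-\sum_j\eta_j}\geq s+1$, and therefore
\begin{equation}
\label{eq:AMGM}
 \Psi(\eta)\geq A(e^\eta-\one)\qquad\text{coordinatewise.}
\end{equation}

\subsection{The networks}
\label{sec:construction}

Take finitely many pairs $(a_\alpha,\mu_\alpha)\in\qq^s\times\qq_{>0}$, which we call \df{free}. Given rational numbers $\rho,\sigma>0$, add the $2s$ \df{wall} pairs
\[
 (a_\alpha,\mu_\alpha)=\big(\pm e_i/(\rho b_i),\ \sigma\rho b_i\big),\qquad i=1,\dots,s.
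\]
Choose a positive integer $Z$ for which all the vectors $Z\mu_\alpha a_\alpha$ are integral, and a rational $\eps>0$.

The species are $U_1,\dots,U_s$ and one reservoir species $X_\alpha$ for each pair. The vertices are
\[
 \vv y_0,\qquad \vv y_i=\vv y_0+U_i,\qquad \vv y_*=\vv y_0-\sum_jU_j,\qquad
 \vv y_i'=\vv y_0+ZU_i-\sum_\alpha Z\mu_\alpha(a_\alpha)_iX_\alpha,
\]
for $i=1,\dots,s$, where $\vv y_0$ is an integer vector large enough to make all of them nonnegative. Let $\bar{\vv x}$ be the state with $[U_i]=Z\eps$ and $[X_\alpha]=Z\mu_\alpha$. We specify the edges and their rate constants $k_{\vv y\to\vv y'}=J_{\vv y\to\vv y'}/\bar{\vv x}^{\vv y}$ through the fluxes at $\bar{\vv x}$:
\begin{align*}
 J_{\vv y_i\to\vv y_j}&=ZB_{ji}\quad(1\leq i\neq j\leq s), & J_{\vv y_0\to\vv y_i'}&=J_{\vv y_i'\to\vv y_0}=1/\eps,\\
 J_{\vv y_i\to\vv y_0}&=-Z\textstyle\sum_jB_{ji}, & J_{\vv y_0\to\vv y_i}&=Z\big(t_0-(B\one)_i-\kappa\big),\\
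 J_{\vv y_*\to\vv y_0}&=Z\kappa, & J_{\vv y_0\to\vv y_*}&=Zt_0 .
\end{align*}
Here $t_0$ is an integer large enough to make every flux positive.

This network $G$ is reversible and connected, and its rate constants are rational. It has $2s+2$ vertices. Since the $a_\alpha$ span $\rr^s$, we have $\dim S=2s$. Hence \emph{the deficiency of $G$ is one}.

We label classes by vectors $\lambda=(\lambda_\alpha)$ of positive numbers, with $\lambda_\alpha=1$ for the walls. The class with label $\lambda$ consists of the positive states
\[
 [U_i]=Z\eps u_i,\qquad [X_\alpha]=Z\mu_\alpha\big(\lambda_\alpha+\ip{a_\alpha}{c}\big),\qquad u\in\rr^s_{>0},\ c\in\rr^s .
\]
We call $\lambda$ \df{admissible} if
\begin{equation}
\label{eq:adm}
 \sum_{\alpha\text{ free}}\mu_\alpha a_\alpha\log\lambda_\alpha=0 .
\end{equation}
For any $\lambda$, put
\[
 H(c)=\sum_\alpha\mu_\alpha a_\alpha\log\big(1+\ip{a_\alpha}{c}/\lambda_\alpha\big),\qquad \eta=\log u .
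\]
Suppose $\lambda$ is admissible. Divide (\ref{eq:MAS}) by the positive function $\vv x^{\vv y_0}/\bar{\vv x}^{\vv y_0}$, which changes neither the orbits nor their stability. The reactions among $\vv y_0,\vv y_i,\vv y_*$ contribute $Z\Psi(\eta)$ to the derivatives of the $[U_i]$. The net flux from $\vv y_i'$ to $\vv y_0$ is $\dot c_i$. So the dynamics on the class is
\begin{equation}
\label{eq:system}
 \dot c_i=\frac1\eps\Big(e^{Z(\eta_i-H_i(c))}-1\Big),\qquad \eps\dot u_i=\Psi_i(\eta)-\dot c_i .
\end{equation}
Its steady state is $c=0$, $u=\one$, which we denote by $\vv x(\lambda)$.

For small $\eps$ we expect $\eta\approx H(c)$, and hence $\dot c\approx\Psi(H(c))$. The fast reactions thus let a reservoir species act with an arbitrarily small weight $\mu_\alpha$, although all stoichiometric coefficients are integers.

Fix an integer $N\geq1$, and split $H$ as
\begin{equation}
\label{eq:split}
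 H=H_\lambda+T+\nu .
\end{equation}
Here $H_\lambda$ is the sum over the free pairs. The walls contribute $\sigma\log\frac{1+c_i/(\rho b_i)}{1-c_i/(\rho b_i)}$ to the $i$th coordinate of $H$. We let $T_i$ be the Taylor polynomial of degree $N$ of this function, and $\nu_i$ the remainder. The Taylor coefficients are nonnegative, so $\nu_i$ is an odd increasing function of $c_i$ alone. It tends to $\pm\infty$ as $c_i\to\pm\rho b_i$.

For the rest of this section we assume that the free pairs are fixed in number, that the free $a_\alpha$, $\mu_\alpha$, $\lambda_\alpha^{\pm1}$ and the coefficients of $T$ lie in a fixed bounded set, and that $\rho$ is small. Then $c$ ranges exactly over the box $|c_i|<\rho b_i$. On this box $|H_i-\nu_i|\leq C_0\rho$ for a fixed constant $C_0$.

\subsection{Compact invariant sets}

Close to a wall the system is far from linear. The next lemma shows that no recurrent dynamics can hide there.

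\begin{lem}
\label{lem:bounds}
There is a constant $C_1$, independent of $\rho,\sigma,Z,\eps$ and of the admissible label $\lambda$, such that $|\eta_i|\leq C_1\rho$ and $|\nu_i|\leq C_1\rho$ for all $i$ on every compact invariant subset $\Omega$ of the class.
\end{lem}
\begin{proof}
Let $\underline u_j=\min_\Omega u_j$ and $\tau=\max_j(1-\underline u_j)/\xi_j$, and let $i$ be an index attaining the maximum. Suppose $\tau>0$. By (\ref{eq:AMGM}), on $\Omega$ we have
\begin{equation}
\label{eq:lower}
 \Psi_i\geq\tau|(A\xi)_i|-|A_{ii}|(u_i-\underline u_i).
\end{equation}
Let $p_1,p_2,p_3\in\Omega$ minimize $u_i$, $c_i$ and $c_i+\eps u_i$ respectively. At $p_1$ we have $\dot c_i=\Psi_i>0$, so $H_i(p_1)<\log\underline u_i$. At $p_2$ we have $\dot c_i=0$, so $\eta_i=H_i$. Since $\nu_i$ increases with $c_i$,
\[
 \eta_i(p_2)=H_i(p_2)\leq H_i(p_1)+2C_0\rho<\log\underline u_i+2C_0\rho .
\]
The choice of $p_2$ and $p_3$ forces $u_i(p_3)\leq u_i(p_2)\leq e^{2C_0\rho}\underline u_i$. But $\Psi_i(p_3)=0$, because $\Psi_i$ is the derivative of $c_i+\eps u_i$. As $\underline u_i<1$, inequality (\ref{eq:lower}) gives $\tau=O(\rho)$. Hence $u_j\geq1-O(\rho)$ on $\Omega$ for all $j$.

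Next let $\bar u_j=\max_\Omega u_j$ and $\tau=\max_j(\bar u_j-1)/\xi_j$, attained at $i$, and suppose $\tau>0$. By (\ref{eq:Psi}) and the bound just proved,
\[
 \Psi_i\leq-\tau|(B\xi)_i|+|B_{ii}|(\bar u_i-u_i)+O(\rho)\quad\text{on }\Omega .
\]
Either $\tau=O(\rho)$ already, or $\Psi_i<0$ wherever $u_i=\bar u_i$. In the second case we repeat the argument with maxima in place of minima. This produces a point with $\Psi_i=0$ and $u_i\geq e^{-2C_0\rho}\bar u_i$. Thus $\tau\leq O(\rho)(1+\tau)$, and again $\tau=O(\rho)$.

We have shown that $\eta=O(\rho)$ on $\Omega$. The extreme values of $\nu_i$ on $\Omega$ are attained where $c_i$ is extreme. There $\eta_i=H_i$, so $\nu_i=O(\rho)$ as well.
\end{proof}

Let $\mathcal K=\{c:|\nu_i|\leq C_1\rho\text{ for all }i\}$. This is a compact box around the origin that depends only on $\rho$ and $\sigma$. We now fix all the data except $\eps$ and $\lambda$, and eliminate the fast variables.

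Put $f=\Psi\circ H$, and use $v=\dot c$ as a coordinate in place of $u$. Then $\eta_i=H_i(c)+Z^{-1}\log(1+\eps v_i)$, and (\ref{eq:system}) becomes
\begin{equation}
\label{eq:second}
 \dot c=v,\qquad \eps^2\dot v=\Phi(c,v,\eps),\qquad
 \Phi_i=Z(1+\eps v_i)\left[\frac{\Psi_i(\eta)-v_i}{u_i}-\eps\,(DH(c)v)_i\right].
\end{equation}
The function $\Phi$ is smooth across $\eps=0$, where $\Phi_i=Ze^{-H_i(c)}(f_i(c)-v_i)$.

We look for a polynomial map $p$ of degree at most $N$, with $p(0)=0$, such that
\begin{equation}
\label{eq:p}
 \Phi(c,f+p,\eps)-\eps^2D(f+p)\,(f+p)=O(|c|^{N+1})\qquad\text{as }c\to0.
\end{equation}
This is a finite system of equations for the coefficients of $p$. At $\eps=0$ it has the solution $p=0$. Its derivative there is multiplication by $-\diag(Ze^{-H_i})$ followed by truncation, which is invertible. So for small $\eps$ there is a unique solution $p=p_{\eps,\lambda}$ in a fixed small neighborhood of $0$. It is smooth in $(\eps,\lambda)$ and is $O(\eps)$, uniformly in $\lambda$.

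\begin{lem}
\label{lem:reduction}
Let $\Delta=v-f(c)-p(c)$. For all sufficiently small $\eps$, uniformly in admissible $\lambda$, the inequality
\begin{equation}
\label{eq:defect}
 |\Delta|\leq|c|^{N+1}
\end{equation}
holds on every compact invariant subset of the class. It is also preserved in forward time as long as $c\in\mathcal K$ and $\max_i|v_i|\leq1$.
\end{lem}
\begin{proof}
In this proof constants may depend on $\rho,\sigma,Z$, but not on $\eps$ or $\lambda$. Let $\Omega$ be compact and invariant. By Lemma~\ref{lem:bounds}, $c\in\mathcal K$ on $\Omega$, and $|\Psi_i|\leq1/2$ there because $\rho$ is small. Choose an index $i$ and a point of $\Omega$ that maximize $|v_i|$. At this point $\Phi_i=0$, that is, $v_i=\Psi_i-\eps u_i(DH(c)v)_i$. For small $\eps$ it follows that $\max_i|v_i|\leq1$ on $\Omega$.

The left side of (\ref{eq:p}) is $O(\eps)$ in $C^{N+1}(\mathcal K)$ and vanishes to order $N$ at the origin. It is therefore $O(\eps|c|^{N+1})$ on $\mathcal K$. For $c\in\mathcal K$ and $\max_i|v_i|\leq1$ we obtain
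\[
 \eps^2\dot\Delta=-\diag(Ze^{-H_i(c)})\,\Delta+O(\eps|\Delta|)+O(\eps|c|^{N+1}),\qquad |\dot c|=O(|c|+|\Delta|).
\]
Wherever $|\Delta|\geq|c|^{N+1}$, these give
\[
 \frac{d}{dt}\Big(|\Delta|^2-|c|^{2N+2}\Big)\leq\big(-c_1\eps^{-2}+O(\eps^{-1})\big)|\Delta|^2
\]
with $c_1>0$. For small $\eps$ the right side is negative, except at the steady state. This proves forward invariance. It also shows that $|\Delta|^2-|c|^{2N+2}$ cannot have a positive maximum on $\Omega$.
\end{proof}

\section{Diophantine Equations and Resonant Oscillators}
\label{sec:dioph}

We now construct the vector field that the networks will imitate. It describes $m$ oscillators and a clock. The frequencies $\omega_j$ of the oscillators, measured against the clock, are set by the initial condition. The amplitude of the whole system can grow only if every oscillator is in resonance with the clock and $P(\ell,\omega)$ is small. The clock turns at an uneven speed, so that resonance occurs at every integer frequency.

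Let $L\geq1$ be the degree of the polynomial $P$ in (\ref{eq:MRDP}), and set
\[
 d=m+2,\qquad M=4L+12,\qquad D=M(2m+8),\qquad N=3D .
\]
For $\zeta=(\zeta_0,\dots,\zeta_{m+1})\in\cc^d$ and $1\leq j\leq m$, write
\[
 r=|\zeta|,\qquad \omega_j=|\zeta_j/\zeta_0|^2,\qquad \varphi_j=2\arg(\zeta_j/\zeta_0),\qquad \beta e^{\ii\theta}=\zeta_{m+1}/\zeta_0\quad(\beta\geq0).
\]
Define
\[
 q=\big(|\zeta_0|^2-|\zeta_{m+1}|^2\big)^2\prod_{j=0}^{m+1}|\zeta_j|^2,\qquad
 g_\ell=\Big(\frac q\ell\Big)^M\bigg[\sum_{j=1}^m\cos\varphi_j-m+\frac12-4P(\ell,\omega)^2\bigg].
\]
Since $M\geq2L$, the function $g_\ell$ is a homogeneous polynomial of degree $D$ in $\zeta,\bar\zeta$. Its coefficients are rational and are bounded uniformly for $\ell\geq1$. For $0\leq\gamma\leq1$, let
\begin{equation}
\label{eq:F}
 F_{\ell,\gamma}(\zeta)=\big(\ii+\gamma g_\ell-r^{D+2}\big)\zeta
 +\ii|\zeta_0-\zeta_{m+1}|^2\Big(0,\ \tfrac12|\zeta_1|^2\zeta_1,\ \dots,\ \tfrac12|\zeta_m|^2\zeta_m,\ |\zeta_0|^2\zeta_{m+1}\Big).
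\end{equation}
For $\gamma=0$ this field does not depend on $\ell$, and we call it $F_0$.

\begin{defn}
A \df{$C$-solution} of $F_{\ell,\gamma}$ is a $C^1$ curve $\zeta(t)$ with $|\dot\zeta-F_{\ell,\gamma}(\zeta)|\leq C|\zeta|^{N+1}$.
\end{defn}

Put $I=|\zeta_0|^2|\zeta_0-\zeta_{m+1}|^2=|\zeta_0|^4|1-\beta e^{\ii\theta}|^2$. Along a $C$-solution we have
\begin{equation}
\label{eq:radial}
 \frac d{dt}\log r=\gamma g_\ell-r^{D+2}+O(r^N),
\end{equation}
and
\begin{equation}
\label{eq:angles}
 \dot\theta-I,\quad \dot\varphi_j-\omega_jI,\quad \frac d{dt}\log\omega_j,\quad\frac d{dt}\log\beta\quad\text{are all}\quad O\bigg(\frac{r^{N+1}}{\min_l|\zeta_l|}\bigg).
\end{equation}

\begin{prop}
\label{prop:dioph}
For every $C$ there is $r_0>0$ such that the following hold for all integers $\ell\geq1$ and all $\gamma\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $P(\ell,\cdot)$ has no zero in $\zz^m_{>0}$, then no $C$-solution defined on $\rr$ satisfies $0<|\zeta(0)|=\max_t|\zeta(t)|\leq r_0$.
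\item If $P(\ell,\cdot)$ has a zero in $\zz^m_{>0}$, then there are $r_1>0$ and points $\zeta^0$ arbitrarily near $0$ such that no $C$-solution starting at $\zeta^0$ satisfies $|\zeta(t)|\leq r_1$ for all $t\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose there is such a solution, and let $R=|\zeta(0)|$. All estimates in this part are for $R\to0$ and are uniform in $\ell$ and $\gamma$.

At $t=0$ the left side of (\ref{eq:radial}) vanishes, so $g_\ell\geq R^{D+2}/2$. In particular $q\neq0$. Let $Q=\ell R^{2m+8}/q$, evaluated at $t=0$. Then $g_\ell$ equals $Q^{-M}R^D$ times the bracket in its definition, and this bracket is at most $\frac12-4P^2$. Therefore, at $t=0$,
\[
 |P(\ell,\omega)|<\tfrac12,\qquad Q\leq R^{-2/M},\quad\text{that is,}\quad Q^{L+3}\leq R^{-1/2}.
\]
Each factor of $q$ is bounded by the corresponding power of $R$. Hence at $t=0$ we also have
\[
 \ell\leq Q,\qquad |\zeta_l|^2\geq\frac{R^2}Q,\qquad \big||\zeta_0|-|\zeta_{m+1}|\big|\geq\frac R{2Q},\qquad \frac1Q\leq\omega_j\leq Q .
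\]

Let $\delta=c_0Q^{-L}$, where $c_0>0$ is a small constant depending only on $P$. If every $\omega_j(0)$ were within $\delta$ of an integer $n_j$, then the $n_j$ would be positive and $|P(\ell,n)|<1$. This is impossible. So we may fix $j$ such that $\omega^*=\omega_j(0)$ is at distance at least $\delta$ from $\zz$.

On the interval $[-R^{-5},0]$ we have $r\leq R$, so each $|\zeta_l|$ has derivative $O(R^{D+1})$ and varies by $O(R^{D-4})$. Note that $D\geq160$ and $Q\leq R^{-1/8}$. It follows that $|\zeta_l|$, $|\zeta_0|-|\zeta_{m+1}|$, $\omega_j$ and $q$ have relative variation $O(R^{100})$ on this interval. By (\ref{eq:angles}), on the same interval,
\[
 \dot\theta=(1+o(1))\,|\zeta_0(0)|^4\,|1-\beta(0)e^{\ii\theta}|^2\geq\frac{R^4}{5Q^3},\qquad
 \varphi_j=\omega^*\theta+\varphi^*+o(1),
\]
where $\varphi^*$ is a constant.

Let $n_0=\lceil2/\delta\rceil$, and let $[-t_1,0]$ be the interval on which $\theta$ makes $n_0$ full turns. Then $t_1=O(Q^{L+3}R^{-4})\leq R^{-5}$. We have $g_\ell\leq(q/\ell)^M(\cos\varphi_j-\frac12)$. So $\int_{-t_1}^0g_\ell\,dt$ is at most a positive multiple of
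\[
 \int\frac{\cos(\omega^*\theta+\varphi^*)-\frac12+o(1)}{|1-\beta(0)e^{\ii\theta}|^2}\,d\theta,
\]
taken over those $n_0$ turns. The denominator is $2\pi$-periodic, and
\[
 \bigg|\sum_{l=0}^{n_0-1}e^{2\pi\ii\omega^*l}\bigg|\leq\frac1{|\sin\pi\omega^*|}\leq\frac1{2\delta}\leq\frac{n_0}4 .
\]
Thus the integral is negative. Integrating (\ref{eq:radial}) gives $r(0)<r(-t_1)$, which contradicts the maximality of $R$.

\medskip
(b) Now constants may depend on $\ell$ and $\gamma$. Let $P(\ell,n)=0$ with $n\in\zz_{>0}^m$. Choose $\beta_0\in(0,1)$ with $\beta_0^{n_j}\geq1-\frac1{8m}$ for all $j$. By the Poisson integral formula, the mean of $\cos n_j\theta$ with respect to the weight $|1-\beta_0e^{\ii\theta}|^{-2}$ is $\beta_0^{n_j}$. So if $\omega=n$ and $\varphi_j=n_j\theta$, then the bracket in $g_\ell$ has weighted mean at least $3/8$.

By continuity and (\ref{eq:radial})--(\ref{eq:angles}), there is $\delta_1>0$ with the following property for all small $r_1$. Suppose that $r\leq r_1$ and
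\begin{equation}
\label{eq:good}
 |\omega_j-n_j|\leq\delta_1,\qquad|\beta-\beta_0|\leq\delta_1,\qquad|\varphi_j-n_j\theta|\leq\delta_1\qquad(1\leq j\leq m).
\end{equation}
Then $\dot\theta$ is comparable to $r^4$. A turn of $\theta$ that begins at radius $R_l$ lasts for a time comparable to $R_l^{-4}$, and $r=R_l(1+O(R_l^{D-4}))$ during this turn. The turn ends at a radius
\begin{equation}
\label{eq:growth}
 R_{l+1}\geq R_l\big(1+c_2R_l^{D-4}\big),\qquad c_2>0 .
\end{equation}

Take $\zeta^0\neq0$ arbitrarily small, with $\omega=n$, $\beta=\beta_0$ and $\varphi_j=\theta=0$. Suppose a $C$-solution from $\zeta^0$ stays in $r\leq r_1$. As long as (\ref{eq:good}) holds, telescoping (\ref{eq:growth}) gives
\[
 \sum_{i\leq l}R_i^{\,h}=O\big(R_l^{\,h-D+4}\big)\qquad\text{for each fixed }h\geq D-3 .
\]
By (\ref{eq:angles}), $\omega$ and $\beta$ change by $O(R_i^{N-4})$ during turn $i$. So up to and during turn $l$ they change by $O(R_l^{N-D})=O(R_l^{2D})$. Consequently $\varphi_j-n_j\theta$ changes by $O(R_i^{2D})$ during turn $i$, and by $O(R_l^{D+4})$ in total.

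If $r_1$ is small, all these changes are less than $\delta_1/2$, so (\ref{eq:good}) never fails. But then (\ref{eq:growth}) holds for all $l$ and $R_l\to\infty$, a contradiction.
\end{proof}

\section{Prescribing the Dynamics Near a Steady State}
\label{sec:jets}

We next choose the free pairs so that $\dot c=\Psi(H_\lambda(c))$ projects onto a prescribed vector field, up to order $N$. The Taylor coefficients of $H_\lambda$ are moments of the positive measure with mass $\mu_\alpha$ at $a_\alpha$, so they cannot be chosen at will. Part (c) of Lemma~\ref{lem:linear} will show that this restriction does no harm.

\begin{prop}
\label{prop:jets}
Let $F\colon\cc^d\to\cc^d$ be polynomial in $\zeta,\bar\zeta$, with $F(\zeta)=\ii\zeta+O(|\zeta|^2)$. There are finitely many pairs $(a_\alpha,\mu_\alpha)\in\rr^s\times\rr_{>0}$ and a polynomial map $\pi^0(c)=z+O(|c|^2)$ of degree at most $N$ with the following property. Consider the equations
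\begin{equation}
\label{eq:jets}
 \sum_\alpha\mu_\alpha a_\alpha\log\lambda_\alpha=0,\qquad D\pi(c)\,\Psi(H_\lambda(c))-F(\pi(c))=O(|c|^{N+1})
\end{equation}
for $\lambda$ and for the coefficients of a polynomial map $\pi\colon\rr^s\to\cc^d$ of degree at most $N$ with $\pi(0)=0$. These equations hold at $(\lambda,\pi)=(\one,\pi^0)$, and their derivative with respect to $(\lambda,\pi)$ is surjective there.
\end{prop}
\begin{proof}
Let $\mathcal P_j$ be the space of real homogeneous polynomials of degree $j$ in $c$. Expanding the logarithm gives
\[
 H_\lambda=\sum_{j\geq1}t_j\nabla m_{j+1},\qquad t_j=\frac{(-1)^{j-1}}{j(j+1)},\qquad m_{j+1}(c)=\sum_\alpha\mu_\alpha\lambda_\alpha^{-j}\ip{a_\alpha}c^{j+1}.
\]
Let $\pi_j$ be the part of $\pi$ of degree $j$. We take $m_2=\ip c{\Gamma c}$ and $\pi_1=\Pi$. This solves the second equation of (\ref{eq:jets}) in degree one. In degree $j\geq2$ that equation reads
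\begin{equation}
\label{eq:homological}
 \mathcal L\pi_j+t_j\Pi A\nabla m_{j+1}=\text{terms determined by }\pi_1,\dots,\pi_{j-1},m_2,\dots,m_j,
\end{equation}
where $\mathcal L\pi=D\pi\cdot A\Gamma c-\ii\pi$.

By Lemma~\ref{lem:linear}(b), $\mathcal L$ is diagonal in the monomials in $z,\bar z,w$. Its kernel $\mathcal R_j$ in degree $j$ is spanned by the monomials that do not contain $w$ and have one more factor from $z$ than from $\bar z$. Let $\Res$ be the projection onto $\mathcal R_j$ along the other monomials. For $h\in\mathcal P_{j+1}$, put $\mathcal E(h)=\Res(\Pi A\nabla h)$. Then (\ref{eq:homological}) can be solved for $\pi_j$ exactly when $\mathcal E(m_{j+1})$ takes a prescribed value.

If $h=w_lY(z)$ with $Y$ real, then $\mathcal E(h)=\Res(\chi Ye_l)$ by Lemma~\ref{lem:linear}(c). Any $W\in\mathcal R_j$ is a sum of such terms, obtained by taking $Y=2\operatorname{Re}(W_l/\chi)$ for each $l$. So $\mathcal E$ is onto $\mathcal R_j$ for every $j\geq1$.

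Let $\mathcal C_j\subseteq\mathcal P_2\oplus\dots\oplus\mathcal P_j$ be the convex cone generated by the vectors $(\ip ac^2,\dots,\ip ac^j)$ with $a\in\rr^s$. These vectors span the space, so $\mathcal C_j$ has nonempty interior. As $\Gamma$ is positive definite, $m_2$ is interior to $\mathcal C_2$. We claim that an interior point of $\mathcal C_j$ extends to an interior point of $\mathcal C_{j+1}$ with any prescribed value of $\mathcal E(m_{j+1})$.

Let $\mathcal C'$ be the image of $\mathcal C_{j+1}$ under $(m_2,\dots,m_{j+1})\mapsto(m_2,\dots,m_j,\mathcal E(m_{j+1}))$. Place mass $t^{-j-1}$ at $ta$ and let $t\to\infty$. This shows that $\overline{\mathcal C'}$ contains $(0,\mathcal E(\ip ac^{j+1}))$ for every $a$. Now replace $a$ by $a\pm t\nabla w_l$, divide by $t$, and let $t\to\infty$ again. Since $\Res$ depends only on the values at $w=0$, we find that $\overline{\mathcal C'}$ contains
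\[
 \pm\Big(0,\ \Res\big(\chi\,\ip ac^j|_{w=0}\;e_l\big)\Big).
\]
Powers of linear forms span all real homogeneous polynomials in $z$, so these vectors span $\{0\}\times\mathcal R_j$. Therefore $\overline{\mathcal C'}\supseteq\mathcal C_j\times\mathcal R_j$. A convex set has the same interior as its closure, and a surjective linear map sends the interior of a convex set with nonempty interior onto the interior of its image~\cite[Theorems 6.3 and 6.6]{Rock}. The claim follows.

By induction we solve (\ref{eq:homological}) for $2\leq j\leq N$, with $(m_2,\dots,m_{N+1})$ interior to $\mathcal C_{N+1}$. Choose finitely many points $a$ for which the vectors $(\ip ac,\dots,\ip ac^{N+1})$ span $\mathcal P_1\oplus\dots\oplus\mathcal P_{N+1}$, and give each of them a small positive mass. After subtracting their moments we are still in $\mathcal C_{N+1}$, so finitely many further masses account for the rest. This defines the pairs $(a_\alpha,\mu_\alpha)$.

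It remains to check surjectivity. A variation $\lambda'$ of $\lambda$ at $\one$ changes the first equation of (\ref{eq:jets}) by $\sum\mu_\alpha\lambda'_\alpha a_\alpha$. It changes $m_{j+1}$ by $m'_{j+1}=-j\sum\mu_\alpha\lambda'_\alpha\ip{a_\alpha}c^{j+1}$. By the spanning property, these changes can be prescribed independently for $1\leq j\leq N$. The linearization of the second equation is triangular with respect to degree. Its diagonal blocks are the maps $(\pi'_j,m'_{j+1})\mapsto\mathcal L\pi_j'+t_j\Pi A\nabla m'_{j+1}$ for $1\leq j\leq N$. These are onto because $\mathcal E$ is onto.
\end{proof}

\rmk The surjectivity has two uses. It allows us to round the data to rational numbers and to add the walls and the fast reactions, since every small error can be cancelled by a change of class. It also allows one fixed mass-action system to realize all polynomial vector fields of degree at most $N$ that vanish at $0$ and are near $F$, up to order $N$, in its different classes.

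\section{Undecidability of Stability}
\label{sec:main}

We can now prove the theorem stated in the introduction, in the following form.

\begin{thm}
\label{thm:main}
There are a reversible, connected network $G$ of deficiency one, positive integer rate constants $\vv k$, and a computable sequence of positive steady states $\vv x_\ell$ of $G_{\vv k}$ with real algebraic coordinates, such that $\vv x_\ell$ is unstable if $P(\ell,\cdot)$ has a zero in $\zz_{>0}^m$, and is globally stable otherwise.
\end{thm}
\begin{proof}
Take $d,D,N$ from Section~\ref{sec:dioph}, and apply Proposition~\ref{prop:jets} to $F_0$. All constants implied by $O(\cdot)$ below depend only on $P$, on the data of Lemma~\ref{lem:linear} and on the output of that proposition. In particular they do not depend on the parameters $\rho,\sigma,Z,\eps,\gamma$, which we are about to choose, or on $\ell$.

\medskip
\emph{Step 1: the system and the classes.}
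Let $\rho>0$ be a small rational number. Put $\vartheta=1/(2\max_i|A_{ii}|)$, and call an index $i$ \emph{active} at $c$ if $|c_i|\geq(1-\vartheta)\rho b_i$.

Replace the free pairs by rational ones within distance $\rho$, and choose a rational $\sigma>0$. If the rounding error and $\sigma$ are small enough, then the following hold.
\begin{itemize}
\item The coefficients of $T$ are at most $\rho$, and $|\nu_i|\leq|c|^{N+1}$ whenever $i$ is not active.
\item The equations (\ref{eq:jets}), with $F=F_0$ and with $H_\lambda+T$ in place of $H_\lambda$, have a solution within $\rho/2$ of $(\one,\pi^0)$ at which the derivative is still surjective.
\end{itemize}
The second statement is the implicit function theorem. Now choose $Z$ as in Section~\ref{sec:construction}.

By (\ref{eq:split}), $H$ and $H_\lambda+T$ agree to order $N$. Also $p_{\eps,\lambda}$ is smooth and vanishes at $\eps=0$, and $F_{\ell,\gamma}\to F_0$ as $\gamma\to0$, uniformly in $\ell$. We apply the implicit function theorem once more. It yields positive rational numbers $\eps$ and $\gamma\leq\rho^{N+2}$ such that, for every real $\ell\geq1$, there is $(\lambda,\pi)$ within $\rho$ of $(\one,\pi^0)$ with
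\begin{equation}
\label{eq:final}
 \lambda\text{ admissible},\qquad D\pi\,(f+p_{\eps,\lambda})-F_{\ell,\gamma}\circ\pi=O(|c|^{N+1})\quad\text{as }c\to0 .
\end{equation}
We take $\eps$ so small that Lemma~\ref{lem:reduction} applies and the coefficients of $p$ are at most $\rho$.

This fixes the network $G$ and its rational rate constants. Multiplying them by a common denominator, which only rescales time, makes them integers.

Condition (\ref{eq:adm}) is equivalent to the binomial equations $\prod_\alpha\lambda_\alpha^{Z\mu_\alpha(a_\alpha)_i}=1$. The Taylor coefficients of $f$ and $\Phi$ at the origin are rational functions of $\lambda$ over $\qq$. So (\ref{eq:p}) and (\ref{eq:final}), with the unknowns $(\lambda,\pi,p)$ confined to a fixed rational box, form a solvable system of polynomial equations and inequalities over $\qq$. For an integer $\ell$, compute a real algebraic solution and put $\vv x_\ell=\vv x(\lambda)$. The finitely many constants chosen above are simply part of this algorithm.

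\medskip
\emph{Step 2: the reduced equation.}
Write $F=F_{\ell,\gamma}$ and $\tilde f=\Psi\circ(H_\lambda+T)+p$. The maps $\tilde f$, $\pi$ and $F$ are uniformly bounded in $C^{N+1}$ on a fixed ball. So on the box $|c_i|<\rho b_i$,
\begin{equation}
\label{eq:est}
\begin{gathered}
 \tilde f=A\Gamma c+O(\rho|c|),\qquad \pi=z+O(\rho|c|),\qquad D\pi=\Pi+O(\rho),\\
 D\pi\,\tilde f=F\circ\pi+O(|c|^{N+1}).
\end{gathered}
\end{equation}
On $\mathcal K$, both $H_\lambda+T$ and $\nu$ are $O(\rho)$, so $f+p=\tilde f+(A+O(\rho))\nu$. Wherever $c\in\mathcal K$ and (\ref{eq:defect}) holds, we therefore have
\begin{equation}
\label{eq:reduced}
 \dot c=\tilde f(c)+\sum_{i\text{ active}}\nu_i\big(Ae_i+O(\rho)\big)+O(|c|^{N+1}).
\end{equation}

Suppose in addition that no index is active. Then (\ref{eq:est}) and (\ref{eq:reduced}) give
\[
 \frac d{dt}\big(|w|^2-|\pi|^2\big)\leq-2\sqrt3\,|w|^2+O(\rho|c|^2).
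\]
If $|w|\geq|\pi|$, then $|c|=O(|w|)$, and hence
\begin{equation}
\label{eq:cone}
 \frac d{dt}\big(|w|^2-|\pi|^2\big)<0\qquad\text{when }|w|\geq|\pi|\text{ and }c\neq0 .
\end{equation}
If instead $|w|\leq|\pi|$, then $|c|=O(|\pi|)$. In that case $\zeta=\pi(c)$ is a $C$-solution of $F$, for a constant $C$ that does not depend on $\rho$. Let $r_0$ be the radius that Proposition~\ref{prop:dioph} provides for this $C$. We require $\rho$ to be so small that $|\pi|\leq r_0$ on the box.

\medskip
\emph{Step 3: invariant sets avoid the walls.}
Let $\Omega$ be a nonempty compact invariant subset of the class. By Lemmas~\ref{lem:bounds} and~\ref{lem:reduction}, equation (\ref{eq:reduced}) holds on $\Omega$. Consider the $C^1$ function
\[
 \mathcal V=|\pi(c)|^2+W^2,\qquad W=\max\big(|w|-\rho^{3/2},\,0\big).
\]
By Lemma~\ref{lem:linear}(b) and (\ref{eq:est}), $\partial\mathcal V/\partial c_j=2c_j/b_j+O(\rho^{3/2})$. If $i$ is active, then Lemma~\ref{lem:linear}(a) gives
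\[
 \operatorname{sgn}(c_i)\sum_j\frac{c_j}{b_j}A_{ji}\leq\rho\Big(\sum_jA_{ji}+\vartheta|A_{ii}|\Big)\leq-\frac\rho2 .
\]
Since $\nu_i$ has the sign of $c_i$, the active terms of (\ref{eq:reduced}) contribute a nonpositive amount to $\dot{\mathcal V}$.

For the other terms we use (\ref{eq:est}) and the identity $\operatorname{Re}\ip\zeta{F(\zeta)}=\gamma g_\ell|\zeta|^2-|\zeta|^{D+4}$. Where $W>0$, these terms change $|w|$ at a rate of at most $-\sqrt3|w|+O(\rho^2)\leq-W$. As $\gamma\leq\rho^{N+2}$, we obtain
\[
 \dot{\mathcal V}\leq-2|\pi|^{D+4}-2W^2+O(\rho^{N+2}).
\]
At a maximum of $\mathcal V$ on $\Omega$ the left side vanishes. Since $N+2\geq2(D+4)$, it follows that $\mathcal V=O(\rho^4)$ there, and so on all of $\Omega$. Thus $|c|=O(\rho^{3/2})$ on $\Omega$, and no index is active on $\Omega$.

By (\ref{eq:cone}), the function $|w|^2-|\pi|^2$ has no positive maximum on $\Omega$. So $|w|\leq|\pi|$ on $\Omega$, and $\pi$ maps each orbit in $\Omega$ to a $C$-solution of $F$.

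\medskip
\emph{Step 4: the two cases.}
Suppose $P(\ell,\cdot)$ has no zero in $\zz^m_{>0}$. Apply Proposition~\ref{prop:dioph}(a) to the orbit through a point of $\Omega$ at which $|\pi|$ is largest. It shows that $\pi=0$ on $\Omega$. Then $c=0$ on $\Omega$, and $v=0$ by (\ref{eq:defect}). So $\Omega=\{\vv x_\ell\}$, and $\vv x_\ell$ is globally stable by Lemma~\ref{lem:GAS}.

Suppose $P(\ell,\cdot)$ has such a zero, and take $r_1$ and $\zeta^0$ from Proposition~\ref{prop:dioph}(b). Fix a neighborhood of $\vv x_\ell$ on which $c\in\mathcal K$, $\max_i|v_i|\leq1$, $|\pi|\leq r_1$, and no index is active. The restriction of $\pi$ to $\{w=0\}$ is a local diffeomorphism at $0$. So there is an initial state with $w=0$, $\pi(c)=\zeta^0$ and $\Delta=0$, and it tends to $\vv x_\ell$ as $\zeta^0\to0$. While its trajectory stays in the neighborhood, it satisfies (\ref{eq:defect}) by Lemma~\ref{lem:reduction}, and $|w|\leq|\pi|$ by (\ref{eq:cone}). During this time $\pi(c(t))$ is a $C$-solution. The trajectory must therefore leave the neighborhood, and $\vv x_\ell$ is unstable.
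\end{proof}

\subsection{Connection to complex-balanced realizations and Lyapunov functions}

By Theorem~\ref{thm:known}(a), $\vv x_\ell$ is the only steady state in its class. Together with (\ref{eq:MRDP}), Theorem~\ref{thm:main} gives the following.

\begin{cor}
For reversible, connected mass-action systems of deficiency one, no algorithm decides whether the steady state in a given class is Lyapunov stable. The same is true of local asymptotic stability and of global stability.
\end{cor}

Whether a system is dynamically equivalent to a complex-balanced one is decidable, by the theorem of Craciun, Jin and Yu~\cite{CJY} and Tarski's theorem. One might hope to reach all stable systems by enlarging this test step by step, for instance by admitting Lyapunov functions of higher and higher degree. The next result rules this out. By a \df{certificate scheme} we mean an algorithm that takes a mass-action system and a steady state with algebraic data, may run forever, and accepts only if the steady state is Lyapunov stable.

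\begin{cor}
Let $G_{\vv k}$ be the system of Theorem~\ref{thm:main}. Every certificate scheme fails to accept infinitely many of the globally stable steady states $\vv x_\ell$. In particular, infinitely many of them admit no $C^1$ semialgebraic Lyapunov function on any neighborhood in their class.
\end{cor}
\begin{proof}
Otherwise the set of machines that do not halt would differ by a finite set from a recursively enumerable set, and the halting problem would be decidable. For the second statement, enumerate the first-order formulas with real parameters. For each formula, Tarski's theorem decides whether some choice of parameters defines a $C^1$ function near $\vv x_\ell$ that has a strict local minimum at $\vv x_\ell$ and does not increase along trajectories. This search is a certificate scheme.
\end{proof}

The disguised toric locus is semialgebraic~\cite{BCS22}. The true region of stability need not be.

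\begin{cor}
The set of globally stable steady states of $G_{\vv k}$ is not semialgebraic. Neither is the set of its Lyapunov stable steady states.
\end{cor}
\begin{proof}
The system solved in Step~1 is semialgebraic in $(\ell,\lambda,\pi,p)$ and has a solution for every real $\ell\geq1$. So it has a solution that depends semialgebraically on $\ell$. For integer $\ell$, Steps~2--4 apply to this solution. If either set were semialgebraic, then its preimage under $\ell\mapsto\vv x(\lambda(\ell))$ would be a finite union of points and intervals. The set of halting machines would then be finite or cofinite, which it is not.
\end{proof}

\section{Conclusion}

For connected, weakly reversible networks, deficiency zero guarantees global stability. Deficiency one still guarantees a unique steady state in each class, as well as permanence. We have shown that its stability is nevertheless undecidable, even for one fixed reversible system. Effective tests such as the search for a complex-balanced realization can be improved, but none of them can be complete.

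The network constructed here has very many species and very large stoichiometric coefficients. The steady states $\vv x_\ell$ have algebraic rather than rational coordinates, and they are not hyperbolic. (Hyperbolic steady states have decidable local stability.) We leave open whether stability remains undecidable in deficiency one for bimolecular networks or for networks without conservation laws. We also leave open whether global stability is decidable in deficiency one when the steady state is known to be linearly stable.

\end{document}
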